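\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem*{example*}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gr}{\operatorname{Gr}}
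\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title[Real quantum Schubert calculus]{Extending real quantum Schubert calculus to arbitrary incidence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Quantum Schubert calculus} counts maps from $\PP^1$ to a Grassmannian that send given points into given Schubert varieties. Sottile proved that all of these maps can be real if all but two of the Schubert varieties are hypersurfaces, and he asked what happens for other Schubert conditions.

We answer his question for all \textit{incidence conditions}, i.e.\ conditions that bound the dimension of the intersection with one linear subspace from below. Every problem that consists of incidence conditions and two arbitrary Schubert conditions can have only real solutions, on every Grassmannian and in every degree. The proof splits the curves into curves with three marked points and shows by a valuation argument that those are real.

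The case of degree zero implies Vakil's theorem on the reality of classical Schubert calculus. In general, problems of positive degree with three or more conditions that are not incidence conditions remain open.
\end{abstract}

\maketitle

\section*{Introduction}

Choose points $z_1,\dots,z_r\in\PP^1$ and Schubert varieties $\Omega_1,\dots,\Omega_r$ in the Grassmannian $\Gr(k,n)$ of $k$-planes in $\C^n$. If the choices are general and the codimensions add up to $k(n-k)+nd$, then finitely many maps $f:\PP^1\to\Gr(k,n)$ of degree $d$ satisfy $f(z_j)\in\Omega_j$ for all $j$. Their number is computed by the small quantum cohomology ring \cite{Ber}. Such a \textit{quantum Schubert problem} is called \textit{fully real} if there is a real choice of points and Schubert varieties for which all of these maps are real.

\begin{theorem*}[Sottile, \cite{Sot00}]
A quantum Schubert problem is fully real if all of its Schubert varieties are hypersurfaces.
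\end{theorem*}

\noindent Sottile notes that his proof can be modified to allow two arbitrary Schubert varieties, and he ends his paper with the following question. It is listed as open again in \cite{Sot01,Sot03}.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{Are quantum Schubert problems still fully real if the hypersurfaces are replaced by Schubert varieties of higher codimension?}}
\medskip

For $d=0$ the answer is known. Special Schubert varieties were treated by Sottile \cite{Sot99}. The general case is a theorem of Vakil \cite{Vak2} that rests on his geometric Littlewood--Richardson rule \cite{Vak1}, and Mukhin, Tarasov and Varchenko gave a second proof using the Bethe ansatz \cite{MTV}. For $d>0$, the numbers for three marked points are intersection numbers on two-step flag varieties \cite{BKT}, for which Coskun found a geometric rule \cite{Cos}. We do not know of a reality result in positive degree that goes beyond Sottile's.

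An \textit{incidence condition} on a $k$-plane $H$ has the form $\dim(H\cap U)\geq a$, where $U$ is a subspace of any dimension and $a$ is any integer. These are the Schubert conditions whose partition is a rectangle. They include the hypersurface condition, the special Schubert conditions of both kinds and the condition to pass through a point of $\Gr(k,n)$.

\begin{example*}
Take $2d+4$ general $4$-planes $U_j\subset\C^8$ and ask for maps $f:\PP^1\to\Gr(4,8)$ of degree $d$ with $\dim(f(z_j)\cap U_j)\geq 2$. For $d=0,1,2$ there are $6$, $64$ and $1632$ of them. Vakil's theorem shows that the first $6$ can be real. Our result shows the same for every $d$.
\end{example*}

Our argument has three steps.
\begin{description}
\item[1 Splitting curves]\hfill\\
Letting the cross-ratios of the points $z_j$ degenerate breaks $\PP^1$ into a chain, as in the proof of the associativity of the quantum product \cite{KM,FP}. At each node we use the standard torus degeneration of the diagonal, see \cite{Bri}. What remains are problems with three marked points. For hypersurfaces each of them has at most one solution, so reality is automatic. This is false for general rectangles. Moreover, we need one subspace $U$ that works for all of these problems at once.
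\item[2 Comparing two solutions]\hfill\\
A solution is a subbundle $S\subset\cO^n$ with quotient $Q$. A second solution $S'$ yields a nonzero map $S\to Q'$, and hence an algebraic relation between the moduli of $S$ and those of $Q'$. We take this observation from Belkale \cite{Bel04}, who used it to construct linearly independent invariants, see also \cite{Bel08,DSW}. We apply it to a solution and its complex conjugate.
\item[3 Using a valuation]\hfill\\
We choose $U$ over a field of generalized power series. The standard Poisson bracket of the Grassmannian shows that the valuations of the moduli of $S$ are linearly independent of those of the moduli of $Q$. Conjugation does not change valuations. So the relation of step 2 cannot exist, and $S$ is real.
\end{description}

This leads to the following result, which is Theorem \ref{thm:main} below.

\begin{theorem*}
A quantum Schubert problem on $\Gr(k,n)$ of any degree is fully real if all but at most two of its conditions are incidence conditions.
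\end{theorem*}

It contains Sottile's theorem. Although its proof uses neither \cite{Vak1} nor \cite{MTV}, it also implies Vakil's theorem for arbitrary conditions, see Corollary \ref{cor:vakil}. It does not answer Sottile's question completely. Problems with $d>0$ and three or more non-rectangular partitions are not covered, except on $\Gr(2,n)$, where step 1 alone suffices (Corollary \ref{cor:lines}).

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls quantum Schubert calculus and proves what we need about the Poisson bracket. Step 1 is carried out in Section \ref{sec:split}. Steps 2 and 3, which are the core of the paper, occupy Section \ref{sec:real}. In Section \ref{sec:main} we deduce the theorem and its consequences.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Let $[n]:=\{1,\dots,n\}$. The standard basis $e_1,\dots,e_n$ defines two flags $F_i:=\langle e_1,\dots,e_i\rangle$ and $F'_i:=\langle e_n,\dots,e_{n-i+1}\rangle$. The group of invertible diagonal $n\times n$ matrices is denoted by $T_n$. If $\xi$ is a square matrix, then $\xi_+$ and $\xi_-$ are its strictly upper and strictly lower triangular parts.
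\end{notation}

\subsection*{Quantum Schubert problems}

\begin{definition}[Schubert varieties]
A \textit{partition} is a sequence $n-k\geq\lambda_1\geq\dots\geq\lambda_k\geq0$ of integers. Put $|\lambda|:=\sum\lambda_i$, $\lambda^\vee_i:=n-k-\lambda_{k+1-i}$ and $p_i(\lambda):=n-k+i-\lambda_i$. For a complete flag $G$, the \textit{Schubert variety}
\[
\Omega_\lambda(G):=\{H\in\Gr(k,n)\mid \dim(H\cap G_{p_i(\lambda)})\geq i\text{ for }i\in[k]\}
\]
has codimension $|\lambda|$. Its \textit{open cell} consists of those $H$ for which $\dim(H\cap G_p)$ jumps exactly at $p=p_1(\lambda),\dots,p_k(\lambda)$. If $\lambda$ is the \textit{rectangle} with $a\geq1$ parts equal to $b\geq 1$ and all other parts zero, then
\[
\Omega_\lambda(G)=\{H\mid\dim(H\cap U)\geq a\},\qquad U:=G_m,\quad m:=n-k+a-b.
\]
The locus $\dim(H\cap U)=a$ is an open orbit of the stabilizer of $U$, so it is smooth. On this locus $H+U$ has codimension $b$.
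\end{definition}

\begin{definition}[Problems and solutions]
A \textit{quantum Schubert problem} consists of a degree $d\geq 0$ and partitions $\lambda^1,\dots,\lambda^r$ with
\begin{equation}\label{eq:dim}
|\lambda^1|+\dots+|\lambda^r|=k(n-k)+nd.
\end{equation}
Adding zero partitions if necessary, we assume $r\geq 3$. An \textit{instance} is a choice of distinct points $z_j\in\PP^1$ and of flags $G^j$. Let $\Mor_d$ be the variety of degree $d$ maps $\PP^1\to\Gr(k,n)$, which is smooth of dimension $k(n-k)+nd$. A \textit{solution} is a point $f$ of the subscheme of $\Mor_d$ defined by $f(z_j)\in\Omega_{\lambda^j}(G^j)$ for $j\in[r]$. It is \textit{regular} if it is an isolated reduced point of this subscheme and each $f(z_j)$ is a smooth point of $\Omega_{\lambda^j}(G^j)$.

Let $N_d(\lambda^1,\dots,\lambda^r)$ be the coefficient of $q^d[\mathrm{pt}]$ in the small quantum product $\sigma_{\lambda^1}*\dots*\sigma_{\lambda^r}$ of Schubert classes. It vanishes unless \eqref{eq:dim} holds. The problem is \textit{fully real} if some real instance has exactly $N_d(\lambda^1,\dots,\lambda^r)$ solutions and all of them are real and regular.
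\end{definition}

\begin{theorem}[\cite{Ber}, {\cite[Section 10]{FP}}, \cite{Kle}]\label{thm:bertram}
A general instance has exactly $N_d(\lambda^1,\dots,\lambda^r)$ solutions. They are regular and send each $z_j$ into the open cell of $\Omega_{\lambda^j}(G^j)$. Furthermore,
\begin{equation}\label{eq:split}
N_d(\lambda,\nu^1,\dots,\nu^r,\mu)=\sum\prod_{j=1}^r N_{d_j}\bigl(\kappa^{j-1},\nu^j,(\kappa^j)^\vee\bigr),
\end{equation}
where we sum over $d_1+\dots+d_r=d$ and over partitions $\kappa^0,\dots,\kappa^r$ with $\kappa^0=\lambda$ and $\kappa^r=\mu^\vee$.
\end{theorem}

\begin{remark}\label{rem:general}
(a) By the implicit function theorem, a real regular solution persists under small real changes of the instance. Real instances near a given one are Zariski dense. So a problem is fully real as soon as one real instance has $N_d(\lambda^1,\dots,\lambda^r)$ distinct real regular solutions.

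(b) Two general flags can be moved to $F,F'$. Hence for $r=3$, Theorem \ref{thm:bertram} applies to the points $0,1,\infty$ and the flags $F,G,F'$ with $G$ general. We call this the \textit{instance defined by $G$}, or by $U$ if the middle partition is a rectangle. The locus where the conclusion of Theorem \ref{thm:bertram} holds is constructible and defined over $\Q$. Thus the conclusion also holds for a generic point with values in an algebraically closed extension field of $\C$.
\end{remark}

\subsection*{The standard bracket and a valuation}
In this subsection $0<m<n$ are arbitrary. We will use it for Grassmannians of several sizes.

\begin{definition}[Bracket]\label{def:bracket}
A matrix $A$ defines the tangent vector $A\cdot U:=(u\mapsto Au \bmod U)$ at $U\in\Gr(m,n)$. We identify cotangent vectors at $U$ with matrices $\xi$ that vanish on $U$ and have image in $U$, using the pairing $\langle\xi,A\cdot U\rangle=\tr(\xi A)$. Let $\nabla g$ be the matrix that represents the differential of a rational function $g$. Define
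\[
\{g,g'\}:=\tfrac12\tr\bigl(((\nabla g)_--(\nabla g)_+)\,\nabla g'\bigr)=\tfrac12\sum_{c,e\in[n]}\sgn(c-e)(\nabla g)_{ce}(\nabla g')_{ec},
\]
and write $\{\log g,\log g'\}:=\{g,g'\}/(gg')$.
\end{definition}

Up to a constant, this is the standard Poisson bracket, see \cite{GSV,BGY}. Consider the chart in which $U$ has the basis $u_j=e_j+\sum_{i>m}x_{ij}e_i$ for $j\in[m]$. There $\nabla x_{ij}$ is the column $u_j$ times the row $e_i^*-\sum_{l\leq m}x_{il}e_l^*$. Inserting this gives
\begin{equation}\label{eq:chart}
\{\log x_{ij},\log x_{i'j'}\}=\frac{\sgn(i'-i)+\sgn(j-j')}{2}\cdot\frac{x_{i'j}\,x_{ij'}}{x_{ij}\,x_{i'j'}}.
\end{equation}
The torus $T_n$ rescales the rows and the columns of $(x_{ij})$ independently.

\begin{construction}[The subspace $U$]\label{con:U}
For $j\leq m<i$ choose real numbers $\gamma_{ij}$ that are linearly independent over $\Q$ and satisfy $|\gamma_{ij}-ij|<\frac14$. Let $\Gamma$ be their $\Q$-span and let $\ell_{ij}:\Gamma\to\Q$ be the dual basis. The field $\C((t^\Gamma))$ of series $\sum c_\gamma t^\gamma$ with well-ordered support is algebraically closed. Its valuation $v$ is the least exponent of a series. Put
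\[
x_{ij}:=t^{\gamma_{ij}}.
\]
These elements are algebraically independent over $\C$. Let $\LL$ be the algebraic closure of $\C(x_{ij})$ in $\C((t^\Gamma))$, and let $U\subset\LL^n$ be the subspace with coordinates $x_{ij}$. Conjugating the coefficients of a series defines an involution $g\mapsto\bar g$ of $\LL$ that preserves $v$ and $U$. Its fixed field $\LL_\R$ is real closed.

By a \textit{derivation} we mean a $\C$-linear derivation $\delta:\LL\to\LL$. It defines a tangent vector $\delta U:=(u\mapsto\delta u\bmod U)$, and $\delta\mapsto\delta U$ is a bijection onto the tangent space at $U$. So each $g\in\LL$ has a unique cotangent vector $\nabla g$ with $\langle\nabla g,\delta U\rangle=\delta g$ for all $\delta$, and Definition \ref{def:bracket} extends to $\LL$. The derivation $D_{ij}:=x_{ij}\,\partial/\partial x_{ij}$ multiplies the coefficient of $t^\gamma$ by $\ell_{ij}(\gamma)$. Indeed, this rule defines a derivation of $\C((t^\Gamma))$, and derivations extend uniquely to algebraic extensions. Therefore
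\begin{equation}\label{eq:D}
v\Bigl(\frac{D_{ij}g}{g}-\ell_{ij}(v(g))\Bigr)>0\qquad\text{for all }g\in\LL^*.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:small}
\begin{itemize}
\item[(a)] If $i\neq i'$ and $j\neq j'$, then \eqref{eq:chart} has positive valuation. Otherwise it is a constant.
\item[(b)] If $g,y\in\LL^*$ and $v(g)=0$, then $v(\{\log g,\log y\})>0$.
\item[(c)] For each field $\C\subset K\subset\LL$, the $\Q$-span of $v(K^*)$ has dimension $\trdeg(K/\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i\neq i'$ and $j\neq j'$. Then \eqref{eq:chart} is zero unless $(i'-i)(j-j')\geq1$, and in that case its valuation exceeds $(i'-i)(j-j')-1\geq0$. If $i=i'$ or $j=j'$, then the second factor of \eqref{eq:chart} is $1$. This is (a). Part (b) follows from (a), \eqref{eq:D} and
\[
\{\log g,\log y\}=\sum\frac{D_{ij}g}{g}\cdot\frac{D_{i'j'}y}{y}\cdot\{\log x_{ij},\log x_{i'j'}\}.
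\]
For (c), let $\rho$ be the dimension in question. Elements whose values are linearly independent modulo the span of the values of a subfield are algebraically independent over that subfield. Hence $\rho\leq\trdeg(K/\C)$ and $\dim\Gamma-\rho\leq\trdeg(\LL/K)$. Since $\dim\Gamma=\trdeg(\LL/\C)$, both are equalities.
\end{proof}

The next lemma recovers the differential of a torus invariant function from its brackets. What matters is that the coefficients are constants. The two facts behind it, log-canonical coordinates and a dense torus orbit of symplectic leaves, are known \cite{GSV,BGY}. We include short proofs.

\begin{lemma}\label{lem:recover}
There are finitely many nonzero rational functions $y_I$ on $\Gr(m,n)$ and constants $b_{IJ}\in\C$ such that every nonzero $T_n$-invariant rational function $\varphi$ satisfies
\[
d\log\varphi=\sum_{I,J}b_{IJ}\,\{\log\varphi,\log y_J\}\,d\log y_I.
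\]
\end{lemma}

\begin{proof}
Consider the $m$-subsets $I=[s]\cup I_0$ of $[n]$, where $0\leq s\leq m$ and $I_0$ is an interval of length $m-s$ disjoint from $[s]$. Let $\Delta_I$ be the minor of an $n\times m$ matrix with rows $I$. The formula in Definition \ref{def:bracket} applies to these minors if we define $\nabla \Delta_I$ by differentiating the action of $\mathrm{GL}_n$. It yields
\[
\{\Delta_I,\Delta_J\}=\tfrac12\sum_{c\in J\setminus I}\ \sum_{e\in I\setminus J}\sgn(c-e)\,\Delta_{I[e\to c]}\,\Delta_{J[c\to e]},
\]
where $I[e\to c]$ means that row $c$ is put in the place of row $e$. Let $J=[s']\cup J_0$ with $s\leq s'$. Then $I\setminus J\subset I_0$ and $c\notin I_0$, so the sign does not depend on $e$. By Cramer's rule, the inner sum is $\pm\Delta_I\Delta_J$. Hence the $m(n-m)$ functions $y_I:=\Delta_I/\Delta_{[m]}$ for $I\neq[m]$ have constant brackets
\[
c_{IJ}:=\{\log y_I,\log y_J\}.
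\]
Up to sign, $y_I$ is a minor of $(x_{ij})$ whose last row is $\max I$ and whose first column is $s+1$. Each position occurs once as such a corner. So the Jacobian matrix is triangular with nonzero diagonal, and the $d\log y_I$ form a basis of the rational differentials. Each $y_I$ is a $T_n$-eigenfunction, say of weight $w_I$.

Let $W$ be the space of complex vectors $(h_I)$ with $\sum h_Iw_I=0$. We claim that $(h_I)\mapsto(\sum_Ih_Ic_{IJ})_J$ is injective on $W$. A nonzero element of the kernel gives a nonzero differential $\sum h_I\,d\log y_I=\sum g_{ij}\,d\log x_{ij}$ that annihilates the torus directions and has bracket zero with every function. View the $g_{ij}$ as elements of $\LL$, divide them by one of least valuation, and let $g^0_{ij}\in\C$ be the constant terms of the quotients. The matrix $g^0$ is nonzero and all its row and column sums vanish. By Lemma \ref{lem:small}(a),
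\[
\sum_i\sgn(i'-i)\,g^0_{ij'}+\sum_j\sgn(j-j')\,g^0_{i'j}=0\qquad\text{for all }i',j'.
\]
Let $(i',j')$ be the position of the first nonzero entry of the last nonzero row. Then both sums equal $-g^0_{i'j'}$. This contradiction proves the claim.

Now write $d\log\varphi=\sum h_I\,d\log y_I$ with rational functions $h_I$. Invariance of $\varphi$ says that $(h_I)$ takes values in $W$, and $\{\log\varphi,\log y_J\}=\sum_Ih_Ic_{IJ}$. A left inverse of the injective map above provides the $b_{IJ}$.
\end{proof}

\section{Splitting curves with Schubert conditions}\label{sec:split}

Here we reduce the reality of a problem to a property of its individual conditions.

\begin{definition}[Admissible partitions]\label{def:adm}
A partition $\nu$ is \textit{admissible} if there is a real flag $G$ with the following property. For each of the finitely many problems $(\lambda,\nu,\mu)$, of any degree $d$, the instance defined by $G$ has $N_d(\lambda,\nu,\mu)$ distinct real regular solutions that send $0$ and $\infty$ into the open cells of $\Omega_\lambda(F)$ and $\Omega_\mu(F')$.
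\end{definition}

\begin{remark}\label{rem:multfree}
If $N_d(\lambda,\nu,\mu)\leq1$ for all $\lambda,\mu,d$, then $\nu$ is admissible. One can take any general real $G$, because a unique solution of a real instance is real. This applies to $\nu=0$.
\end{remark}

\begin{proposition}\label{prop:glue}
If $\nu^1,\dots,\nu^r$ are admissible, then every quantum Schubert problem $(\lambda,\nu^1,\dots,\nu^r,\mu)$ is fully real.
\end{proposition}

\begin{proof}
Let $d$ be the degree, let $N:=N_d(\lambda,\nu^1,\dots,\nu^r,\mu)$, and let $G^j$ be a flag for $\nu^j$ as in Definition \ref{def:adm}. For each term of \eqref{eq:split}, consider all tuples $(f_1,\dots,f_r)$ in which $f_j$ is one of the real solutions of $(\kappa^{j-1},\nu^j,(\kappa^j)^\vee)$ that Definition \ref{def:adm} provides. A tuple determines its term, since $\kappa^{j-1}$ is given by the cell containing $f_j(0)$. So we have $N$ different tuples. We first glue each of them to a map from a chain and then smooth the chain.

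\textit{Gluing.} Let $1\leq j<r$ and $p_i:=p_i(\kappa^j)$. Consider the chart of $\Gr(k,n)$ in which a subspace has the basis $e_{p_i}+\sum_l u_{li}e_l$ for $i\in[k]$, where $l\notin\{p_1,\dots,p_k\}$. The open cell of $\Omega_{\kappa^j}(F)$ is the subset of this chart where $u_{li}=0$ for all $l>p_i$. The open cell of $\Omega_{(\kappa^j)^\vee}(F')$ is the subset where $u_{li}=0$ for all $l<p_i$. Near our tuple in $\prod_j\Mor_{d_j}$, impose the conditions
\[
f_1(0)\in\Omega_\lambda(F),\qquad f_j(1)\in\Omega_{\nu^j}(G^j)\ \text{ for }j\in[r],\qquad f_r(\infty)\in\Omega_\mu(F'),
\]
and for each $j<r$ the equations
\begin{equation}\label{eq:node}
\begin{aligned}
u_{li}(f_{j+1}(0))&=\varepsilon^{\,l-p_i}\,u_{li}(f_j(\infty))&&\text{for }l>p_i,\\
u_{li}(f_j(\infty))&=\varepsilon^{\,p_i-l}\,u_{li}(f_{j+1}(0))&&\text{for }l<p_i.
\end{aligned}
\end{equation}
For $\varepsilon=0$ this system is the product of $r$ problems with three marked points, and our tuple is a regular solution. For small real $\varepsilon\neq0$, the implicit function theorem therefore yields $N$ different real tuples, each an isolated reduced solution of its system.

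Fix such an $\varepsilon$ and put $\tau:=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$. In every chart, \eqref{eq:node} says that $f_{j+1}(0)=\tau f_j(\infty)$. Let $C$ be the chain of $r$ copies of $\PP^1$ in which $\infty$ on each copy is identified with $0$ on the next one. The maps $\tau^{1-j}f_j$ glue to a map $h:C\to\Gr(k,n)$ of degree $d$. Mark $0$ on the first copy, $1$ on every copy and $\infty$ on the last copy. Then $C$ is a real point of $\overline{M}_{0,r+2}$. At the marked points, $h$ satisfies the conditions $\lambda,\nu^1,\dots,\nu^r,\mu$ for the real flags $F,G^1,\tau^{-1}G^2,\dots,\tau^{1-r}G^r,F'$. These flags are the same for all $N$ maps $h$.

\textit{Smoothing.} The tangent bundle of $\Gr(k,n)$ is globally generated and $C$ has genus zero, so $H^1(C,h^*T_{\Gr(k,n)})=0$. Hence the scheme of maps from fibers of the universal curve to $\Gr(k,n)$ is smooth over $\overline M_{0,r+2}$ at $h$, of relative dimension $k(n-k)+nd$. Near $h$, the Schubert conditions are given by the same number of equations, and they cut out a reduced point in the fiber over $C$. By the implicit function theorem, our $N$ maps deform to $N$ distinct real regular solutions over every real point of $M_{0,r+2}$ close enough to $C$. Remark \ref{rem:general}(a) finishes the proof.
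\end{proof}

\section{Reality of split curves}\label{sec:real}

The whole section is devoted to the following statement.

\begin{proposition}\label{prop:rect}
Every rectangle is admissible.
\end{proposition}

The proof runs as follows.
\begin{itemize}
\item Constructions \ref{con:frame} and \ref{con:dual}: A solution gives rise to two points $P$ and $P^\dagger$ of smaller Grassmannians, one for the subbundle and one for the quotient.
\item Proposition \ref{prop:brackets}, Corollary \ref{cor:independent}: We compute brackets of functions of $P$ and $P^\dagger$ and conclude that their torus invariants have no nonzero value of $v$ in common.
\item Lemma \ref{lem:theta}: For a non-real solution, the invariants of $P$ and of the conjugate of $P^\dagger$ satisfy an algebraic relation.
\item Proof of Proposition \ref{prop:rect}: The last two statements contradict each other.
\end{itemize}

\subsection*{Bundles associated to a solution}

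\begin{notation}\label{not:solution}
Let $\nu$ be the rectangle with $a$ parts equal to $b$ and let $m=n-k+a-b$. Let $\LL$ and $U$ be as in Construction \ref{con:U}. Fix a problem $(\lambda,\nu,\mu)$ and a solution over $\LL$ of the instance defined by $U$. Since $U$ is a generic point, Remark \ref{rem:general}(b) applies. We view the solution as a subbundle $S$ of $E:=\cO^n$ on $\PP^1_\LL$ and put $Q:=E/S$. The coordinate on $\PP^1_\LL$ is $z$, and $B_z$ is the fiber of a bundle $B$ at $z$.

Each $B\in\{S,E,Q\}$ has filtrations of $B_0$ and $B_\infty$, indexed by $0,\dots,n$, and a subspace $U_B\subset B_1$. For $E$ these are $F$, $F'$ and $U$. For $S$ we take their intersections with the fibers, and for $Q$ we take their images. So $U_S$ has dimension $a$ and $U_Q$ has codimension $b$. A linear map \textit{preserves} filtrations if it maps each $i$-th step into the $i$-th step. It \textit{lowers} them if it maps each $i$-th step into the $(i-1)$-th step.
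\end{notation}

\begin{definition}
Let $B,B'\in\{S,E,Q\}$. The sheaf $\cH(B,B')$ consists of the local homomorphisms $B\to B'$ that preserve the filtrations at $0$ and $\infty$ and map $U_B$ into $U_{B'}$. The sheaf $\cN(B,B')$ consists of the local homomorphisms with at most a simple pole at $1$ that lower the filtrations at $0$ and $\infty$ and whose residue at $1$ vanishes on $U_B$ and has image in $U_{B'}$.
\end{definition}

\begin{lemma}\label{lem:sheaves}
\begin{itemize}
\item[(a)] $H^0(\cH(S,Q))=0$.
\item[(b)] The restriction map $H^0(\cN(E,S))\to H^0(\cN(S,S))$ is surjective.
\item[(c)] If $\alpha\in H^0(\cN(E,E))$ has residue $\xi$, then the diagonal of $\xi$ is zero and
\[
\alpha=\frac{\xi}{z-1}+\xi_-.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The tangent space of $\Mor_d$ is $\Hom(S,Q)$. Near $S_0$, $S_1$ and $S_\infty$, the three Schubert varieties are orbits of the stabilizers of $F$, $U$ and $F'$. Their tangent spaces are thus given by the three conditions in the definition of $\cH(S,Q)$. So (a) says that the solution is regular.

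Under the trace pairing, the annihilator of the maps that preserve filtrations consists of the maps in the other direction that lower them. Hence $(\alpha,\chi)\mapsto\tr(\alpha\chi)\,dz/z$ is a perfect pairing $\cN(Q,S)\otimes\cH(S,Q)\to\Omega^1_{\PP^1}$. Serre duality and (a) give $H^1(\cN(Q,S))=0$. Near each point, $E$ is isomorphic to $S\oplus Q$ compatibly with the filtration or subspace at that point. So
\[
0\to\cN(Q,S)\to\cN(E,S)\to\cN(S,S)\to0
\]
is exact, and (b) follows.

In (c) we have $\alpha=\xi/(z-1)+A$ for a constant matrix $A$. The matrix $\alpha(\infty)=A$ is strictly lower triangular and $\alpha(0)=A-\xi$ is strictly upper triangular.
\end{proof}

The expression in (c) is that of the trigonometric $r$-matrix \cite{BD}. It is the link between our bundles and the bracket.

\begin{construction}[Frames]\label{con:frame}
There is a decomposition $S=\cL_1\oplus\dots\oplus\cL_k$ into line bundles such that every step of the filtrations at $0$ and $\infty$ is a sum of fibers of some of the $\cL_i$. To see this, write $S=\bigoplus_e\cO(e)\otimes W_e$. An automorphism that is unipotent with respect to the filtration by degree can be prescribed independently at $0$ and $\infty$. Any two filtrations of a vector space have a common adapted basis. So after such an automorphism, each step of our two filtrations is a direct sum of subspaces of the $W_e$. It remains to choose in each $W_e$ a basis adapted to the two induced filtrations.

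Number the summands so that $S_0\cap F_{p_i(\lambda)}$ is the fiber of $\cL_1\oplus\dots\oplus\cL_i$. Let $s_i\in\LL[z]^n$ be the generator of $\cL_i$ over $\PP^1\setminus\{\infty\}$ for which $s_i(0)$ has coefficient $1$ at $e_{p_i(\lambda)}$. Let $\Phi(z)$ be the matrix with columns $s_1,\dots,s_k$ and define
\[
P:=\{c\in\LL^k\mid\Phi(1)c\in U\}\in\Gr(a,k)(\LL).
\]
Let $\delta$ be a derivation, applied to the coefficients of polynomials in $z$. It does not raise degrees, and it maps each $F_i$ and $F'_i$ into itself. Therefore $s_i\mapsto\delta s_i$ defines a global homomorphism
\[
\chi_\delta:S\to E
\]
that preserves the filtrations at $0$ and $\infty$. By our normalization it lowers the filtration at $0$.
\end{construction}

\begin{lemma}\label{lem:residue}
Let $\alpha\in H^0(\cN(E,S))$ have residue $\xi$, and let $\zeta$ be the $k\times k$ matrix with $\xi\Phi(1)=\Phi(1)\zeta$. Then $\langle\xi,\delta U\rangle=\langle\zeta,\delta P\rangle$ for every derivation $\delta$.
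\end{lemma}

\begin{proof}
The left-hand side is the trace of $u\mapsto\xi\,\delta u$ on $U$. The image of $\xi$ lies in $U_S=\Phi(1)P$, so the trace can be computed on $U_S$. For $u=\Phi(1)c$ with $c\in P$ we have
\begin{equation}\label{eq:leibniz}
\delta u=\chi_\delta(1)u+\Phi(1)\,\delta c.
\end{equation}
The second summand contributes $\langle\zeta,\delta P\rangle$. The first contributes the trace of $\xi\chi_\delta(1)$ on $U_S$, which equals its trace on $S_1$. This is the residue at $1$ of the rational function $\tr(\alpha\chi_\delta)$. That function has at most one pole, which is simple. It vanishes at $0$ and at $\infty$, because $\alpha\chi_\delta$ lowers the filtrations there. Hence it is zero.
\end{proof}

\begin{lemma}\label{lem:rigid}
\begin{itemize}
\item[(a)] An endomorphism of $S$ that lowers the filtration at $0$ and preserves the one at $\infty$ is zero.
\item[(b)] Let $\zeta$ be a cotangent vector of $\Gr(a,k)$ at $P$ whose diagonal is zero. Then $\zeta/(z-1)+\zeta_-$ is the matrix of a global section of $\cN(S,S)$ in the frame $s_1,\dots,s_k$.
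\end{itemize}
\end{lemma}

\begin{proof}
For $i\neq j$, let $\cL_{ij}$ be the line bundle of local homomorphisms $\cL_j\to\cL_i$ that preserve both filtrations. Different summands enter a filtration at different steps, so these homomorphisms even lower the filtrations. At each of the points $0$ and $\infty$, a zero is imposed in exactly one of the two directions. Thus $\deg\cL_{ij}+\deg\cL_{ji}=-2$.

A global section of $\cL_{ij}$ is a global section of $\cN(S,S)$ without a pole. Extend it to $\alpha\in H^0(\cN(E,S))$ by Lemma \ref{lem:sheaves}(b). By Lemma \ref{lem:residue}, the residue of $\alpha$ annihilates every $\delta U$. So it is zero, and $\alpha=0$ by Lemma \ref{lem:sheaves}(c). Hence no $\cL_{ij}$ has a nonzero global section, and all of them have degree $-1$.

It follows that an endomorphism as in (a) is diagonal. Its entries are constants that vanish at $0$, which proves (a).

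Allowing a simple pole at $1$ turns $\cL_{ij}$ into a trivial line bundle. Over $\PP^1\setminus\{\infty\}$ it is generated by $1/(z-1)$ if $i<j$ and by $z/(z-1)$ if $i>j$. A generator over the affine line is unique up to a scalar, so these are global sections. Part (b) follows since $\zeta/(z-1)+\zeta_-=(\zeta_++z\zeta_-)/(z-1)$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $A$ be an $n\times n$ matrix and $A'$ a $k\times k$ matrix such that $A\Phi(1)c\equiv\Phi(1)A'c\pmod U$ for all $c\in P$. Then the derivation $\delta$ with $\delta U=A\cdot U$ satisfies $\delta P=A'\cdot P$. In particular, $P$ lies on no proper subvariety of $\Gr(a,k)$ defined over $\C$.
\end{lemma}

\begin{proof}
Let $u=\Phi(1)c\in U_S$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:move}
\chi_\delta(1)u+\Phi(1)\,\delta c\equiv\Phi(1)A'c\pmod U.
\end{equation}
So $\chi_\delta(1)U_S\subset S_1+U$, and the map $S\to Q$ induced by $\chi_\delta$ is a global section of $\cH(S,Q)$. It vanishes by Lemma \ref{lem:sheaves}(a). Then $\chi_\delta$ is an endomorphism of $S$, and it is zero by Lemma \ref{lem:rigid}(a). Now \eqref{eq:move} reads $\delta c\equiv A'c\pmod P$.

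Every $A'$ occurs for some $A$, since $\Phi(1)$ is injective. So every tangent vector at $P$ has the form $\delta P$. These vectors are tangent to the smallest subvariety over $\C$ that contains $P$, and $P$ is a smooth point of it. Hence this subvariety is $\Gr(a,k)$.
\end{proof}

\begin{construction}[The dual solution]\label{con:dual}
Consider the subbundle $S^\perp=Q^*$ of $E^*$ together with $U^\perp$ and the annihilators of $F$ and $F'$. In the basis $e_n^*,\dots,e_1^*$ these two flags are again the standard ones. Transposition identifies $\cH(S^\perp,S^*)$ with $\cH(S,Q)$, and $\delta\mapsto\delta U^\perp$ is a bijection onto the tangent space at $U^\perp$. We have used nothing else about $S$ and $U$ so far. Hence Construction \ref{con:frame} yields a frame $s_1^\dagger,\dots,s_{n-k}^\dagger$ of $S^\perp$ and a point
\[
P^\dagger\in\Gr(b,n-k)(\LL)
\]
that represents $S_1^\perp\cap U^\perp$, the annihilator of $U_Q$. Lemmas \ref{lem:sheaves} and \ref{lem:residue}--\ref{lem:move} hold for these data too.
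\end{construction}

\subsection*{Independence of subbundle and quotient}
By Lemma \ref{lem:move}, evaluation at $P$ and at $P^\dagger$ embeds the function fields of $\Gr(a,k)$ and $\Gr(b,n-k)$ into $\LL$. Let $K\subset\LL$ and $K^\dagger\subset\LL$ be the images of the subfields of $T_k$-invariant and $T_{n-k}$-invariant functions.

\begin{proposition}\label{prop:brackets}
Let $\varphi,y$ be rational functions on $\Gr(a,k)$ and let $\psi$ be a rational function on $\Gr(b,n-k)$. If $\varphi$ and $\psi$ are torus invariant, then the bracket of $\LL$ satisfies
\[
\{\varphi(P),y(P)\}=\{\varphi,y\}(P)\qquad\text{and}\qquad\{\psi(P^\dagger),y(P)\}=0.
\]
\end{proposition}

\begin{proof}
We begin with two remarks. Let $g\in\LL$ be such that $\xi:=\nabla g$ is the residue of some $\alpha\in H^0(\cN(E,E))$. By Lemma \ref{lem:sheaves}(c) we have $\xi=\xi_++\xi_-$, and this matrix vanishes on $U$. So the derivation $\delta:=\{g,\cdot\,\}$ satisfies
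\begin{equation}\label{eq:ham}
\delta U=\tfrac12(\xi_--\xi_+)\cdot U=\xi_-\cdot U.
\end{equation}
Next, let $c\in P$. Since $\xi\Phi(1)c=0$, the section $\alpha\Phi c$ has no pole at $1$. The image of $\xi$ lies in $U$, so its value there is
\begin{equation}\label{eq:value}
(\alpha\Phi c)(1)=\xi_-\Phi(1)c+\xi\,\frac{d\Phi}{dz}(1)\,c\equiv\xi_-\Phi(1)c\pmod U.
\end{equation}

Now let $\zeta:=(\nabla\varphi)(P)$. Its diagonal is zero because $\varphi$ is invariant. By Lemmas \ref{lem:rigid}(b) and \ref{lem:sheaves}(b) there is an $\alpha\in H^0(\cN(E,S))$ with
\[
\alpha\Phi=\Phi\cdot\Bigl(\frac{\zeta}{z-1}+\zeta_-\Bigr).
\]
By Lemma \ref{lem:residue}, its residue $\xi$ is $\nabla g$ for $g=\varphi(P)$. For $c\in P$ we have $\zeta c=0$, so \eqref{eq:value} gives $\xi_-\Phi(1)c\equiv\Phi(1)\zeta_-c \pmod U$. By \eqref{eq:ham} and Lemma \ref{lem:move},
\[
\delta P=\zeta_-\cdot P=\tfrac12(\zeta_--\zeta_+)\cdot P.
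\]
Pairing with $(\nabla y)(P)$ gives the first formula.

The same lemmas, applied to the dual solution, provide an $\alpha^\dagger\in H^0(\cN(E^*,S^\perp))$ whose residue represents the differential of $g=\psi(P^\dagger)$ at $U^\perp$. Let $\alpha$ be minus the transpose of $\alpha^\dagger$. It is a global section of $\cN(E,E)$ that vanishes on $S$. Its residue $\xi$ is $\nabla g$, because $\delta U=A\cdot U$ implies $\delta U^\perp=-A^{\mathsf T}\cdot U^\perp$. This time \eqref{eq:value} gives $\xi_-\Phi(1)c\in U$ for all $c\in P$. By \eqref{eq:ham} and Lemma \ref{lem:move} we get $\delta P=0$, which is the second formula.
\end{proof}

\begin{corollary}\label{cor:independent}
We have $v(K^*)\cap v((K^\dagger)^*)=\{0\}$.
\end{corollary}

\begin{proof}
If $a=k$, then $K=\C$. So let $a<k$, and let $\varphi,\psi$ be nonzero invariant functions with $v(\varphi(P))=v(\psi(P^\dagger))$. Put $g:=\varphi(P)/\psi(P^\dagger)$. Let $y_I$ and $b_{IJ}$ be given by Lemma \ref{lem:recover} for $\Gr(a,k)$. By Proposition \ref{prop:brackets},
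\[
\{\log\varphi,\log y_J\}(P)=\{\log g,\log y_J(P)\}.
\]
As $v(g)=0$, this element has positive valuation by Lemma \ref{lem:small}(b). Evaluating the identity of Lemma \ref{lem:recover} on the tangent vector $D_{ij}P$ gives
\[
\frac{D_{ij}\,\varphi(P)}{\varphi(P)}=\sum_{I,J}b_{IJ}\,\{\log\varphi,\log y_J\}(P)\,\frac{D_{ij}\,y_I(P)}{y_I(P)}.
\]
The last factors have nonnegative valuation by \eqref{eq:D}. So the left-hand side has positive valuation, and \eqref{eq:D} shows that $\ell_{ij}(v(\varphi(P)))=0$. This holds for all $i,j$, hence $v(\varphi(P))=0$.
\end{proof}

\subsection*{Comparing a solution with its conjugate}
The instance is defined over $\LL_\R$, so the conjugate subbundle $\bar S$ is a solution as well.

\begin{lemma}\label{lem:theta}
If $\bar S\neq S$, then the field generated by $K$ and $\overline{K^\dagger}$ has transcendence degree less than $\trdeg(K/\C)+\trdeg(K^\dagger/\C)$.
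\end{lemma}

\begin{proof}
A homomorphism $\chi:S\to Q$ is given by the matrix of polynomials $\chi_{ij}(z):=s_i^\dagger(\chi s_j)$, where $\chi_{ij}$ has degree at most $\deg s_i^\dagger+\deg s_j$. Both frames are adapted to the filtrations. So $\chi$ preserves the filtrations if and only if certain lowest and highest coefficients of these entries vanish. Which ones have to vanish depends only on the steps at which the line bundles enter the filtrations. The matrices of filtration preserving homomorphisms therefore form a space $M\otimes_\C\LL$, where $M$ is spanned by matrices whose only nonzero entry is a power of $z$. The condition $\chi(U_S)\subset U_Q$ says that the bilinear form $\chi(1)$ vanishes on $P^\dagger\times P$.

Let $\Theta\subset\Gr(a,k)\times\Gr(b,n-k)$ be the locus of pairs of subspaces on which $\chi(1)$ vanishes for some nonzero $\chi\in M$. It is closed, being the projection of a closed subset of the product with $\PP(M)$. It is invariant under $T_k\times T_{n-k}$ because $M$ is. By Lemma \ref{lem:sheaves}(a) it does not contain $(P,P^\dagger)$, so it is a proper subset.

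Use the conjugate frame $\overline{s_i^\dagger}$ for $\bar S^\perp$. Conjugation changes neither degrees nor filtration steps. So $M\otimes_\C\LL$ also describes the filtration preserving homomorphisms $S\to E/\bar S$. The composition $S\to E\to E/\bar S$ is one of them. It is nonzero because $\bar S\neq S$, and it maps $U_S$ into the image of $U=\bar U$. Hence
\[
(P,\overline{P^\dagger})\in\Theta(\LL).
\]
In the product of the two standard charts, the ideal of $\Theta$ is nonzero and torus invariant. Choose a nonzero eigenvector in it and divide by one of its monomials. The result is a nonzero Laurent polynomial in the $T_k$-invariant monomials of the first chart and the $T_{n-k}$-invariant monomials of the second chart. Both $P$ and $\overline{P^\dagger}$ are generic points, so they lie in the charts and have nonzero coordinates. Bases of the two lattices of invariant monomials evaluate to transcendence bases of $K$ and $\overline{K^\dagger}$. We have found an algebraic relation among the members of these two bases.
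\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rect}]
Conjugation preserves $v$, so $K^\dagger$ and $\overline{K^\dagger}$ have the same value group. By Lemma \ref{lem:small}(c) and Corollary \ref{cor:independent}, the values of $K$ and $\overline{K^\dagger}$ together span a $\Q$-vector space of dimension $\trdeg(K/\C)+\trdeg(K^\dagger/\C)$. The field generated by $K$ and $\overline{K^\dagger}$ has at least this transcendence degree. So $\bar S=S$ by Lemma \ref{lem:theta}.

The subspace $U$ does not depend on $\lambda$, $\mu$ or $d$. Thus there is one subspace over the real closed field $\LL_\R$ such that each of the finitely many problems $(\lambda,\nu,\mu)$ has $N_d(\lambda,\nu,\mu)$ distinct regular solutions over $\LL_\R$ that send $0$ and $\infty$ into the open cells. The existence of such a subspace is a first-order sentence with rational coefficients. By the Tarski--Seidenberg principle \cite{BCR} it holds over $\R$. Any real flag through such a subspace satisfies Definition \ref{def:adm}.
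\end{proof}

\section{Reality for arbitrary incidence conditions}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $0<k<n$ and $d\geq0$. Let $\lambda^1,\dots,\lambda^r$ be partitions that satisfy \eqref{eq:dim}, and assume that all but at most two of them are rectangles or zero. Then there are distinct real points $z_1,\dots,z_r\in\PP^1$ and real flags $G^1,\dots,G^r$ such that exactly $N_d(\lambda^1,\dots,\lambda^r)$ maps $f:\PP^1\to\Gr(k,n)$ of degree $d$ satisfy
\[
f(z_j)\in\Omega_{\lambda^j}(G^j)\qquad\text{for all }j\in[r],
\]
and all of these maps are real and regular.
\end{theorem}

\begin{proof}
Rectangles and the zero partition are admissible by Proposition \ref{prop:rect} and Remark \ref{rem:multfree}. Put the remaining partitions first and last, and apply Proposition \ref{prop:glue}.
\end{proof}

For Grassmannians of lines no restriction on the conditions is needed. This does not use Section \ref{sec:real}.

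\begin{corollary}[of Proposition \ref{prop:glue}]\label{cor:lines}
Every quantum Schubert problem on $\Gr(2,n)$ is fully real.
\end{corollary}

\begin{proof}
By the quantum Pieri rule \cite{Ber} and its dual, multiplication by $\sigma_{(1,1)}$ permutes the Schubert classes up to powers of $q$, and multiplication by $\sigma_{(p,0)}$ has only coefficients $0$ and $1$. Since $\sigma_\nu=\sigma_{(1,1)}^{\nu_2}*\sigma_{(\nu_1-\nu_2,0)}$, every $\nu$ is admissible by Remark \ref{rem:multfree}.
\end{proof}

In degree zero, any number of arbitrary conditions can be traded for a single incidence condition and two arbitrary conditions on a larger Grassmannian. So we recover the classical case.

\begin{corollary}[Vakil's theorem, \cite{Vak2}]\label{cor:vakil}
Every Schubert problem of degree $0$ is fully real.
\end{corollary}

\begin{proof}
Let $(\lambda^1,\dots,\lambda^r)$ be such a problem on $\Gr(k,n)$. Write $\C^{rn}=V_1\oplus\dots\oplus V_r$ with consecutive coordinate blocks $V_j=\C^n$. Define partitions $\lambda$ and $\mu$ for $\Gr(rk,rn)$ by their sets of jumps
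\[
\{(j-1)n+p_i(\lambda^j)\mid i\in[k],\ j\in[r]\}\quad\text{and}\quad\{jn-k+i\mid i\in[k],\ j\in[r]\}.
\]
A subspace $H\in\Omega_\lambda(F)\cap\Omega_\mu(F')$ meets $V_1\oplus\dots\oplus V_j$ in dimension at least $jk$, and it meets $V_{j+1}\oplus\dots\oplus V_r$ in dimension at least $(r-j)k$. It follows that this intersection of Schubert varieties consists of the sums $H_1\oplus\dots\oplus H_r$ of $k$-planes $H_j\subset V_j$ that satisfy $\lambda^j$ for the standard flag of $V_j$. Its dimension is $(r-1)k(n-k)$. So $\lambda$, $\mu$ and the rectangle $\nu$ with $k$ parts equal to $(r-1)(n-k)$ form a problem of degree $0$. The condition $\nu$ reads $\dim(H\cap U)\geq k$ for an $n$-plane $U$.

By Proposition \ref{prop:rect} and the argument of Remark \ref{rem:general}(a), all solutions of this problem are real for the general members $U$ of a nonempty open set of real $n$-planes. Such a $U$ projects isomorphically onto each $V_j$, and the standard flags pull back to general real flags $G^1,\dots,G^r$ in $U$. The map $H\mapsto H\cap U$ is a bijection from the solutions of $(\lambda,\nu,\mu)$ onto $\bigcap_j\Omega_{\lambda^j}(G^j)$. Its inverse sends a subspace of $U$ to the sum of its $r$ projections. Hence all points of this intersection are real.
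\end{proof}

\subsection*{Further generalizations}
Our method stops at rectangles because of \eqref{eq:value}. A cotangent vector at a single subspace $U$ vanishes on $U$. A cotangent vector at a longer flag only lowers the flag, so $\alpha\Phi c$ can have a pole. The derivative of $S$ at $1$ then enters the brackets, and the proof of Proposition \ref{prop:brackets} breaks down. By Proposition \ref{prop:glue}, a positive answer to the following question would settle the remaining cases of Sottile's problem.

\begin{openproblem}
Is every partition admissible?
\end{openproblem}

\end{document}
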